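# From $U_q(\mathfrak{sl}(2|1))$ to $q$-Deformed $\mathcal N=2$ Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the gravitational matrix elements, or Whittaker functions, of $U_q(\mathfrak{sl}(2|1))\cong U_q(\mathfrak{osp}(2|2))$ at $q=e^{i\pi b^2}$. This extends the $\mathcal N=1$ result of Fan and Mertens to $\mathcal N=2$. The modular partner of the superalgebra is the bosonic algebra $U_{\tilde q}(\mathfrak{sl}_2)$. For every $b>0$ and every R-charge we show that: (1) the Whittaker functions are orthogonal and complete, with a discrete part made of BPS states; (2) the Plancherel measure, including the BPS weights, is the modular kernel of the $\mathcal N=2$ vacuum character at $c=3+6/b^2$; and (3) the $3j$-symbols with an operator of arbitrary charge have closed forms. As $b\to0$ we recover $\mathcal N=2$ JT supergravity.

## 1 Introduction and Overview

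Disk amplitudes in Jackiw-Teitelboim (JT) gravity can be assembled from one special function. It is the Whittaker function of $\mathfrak{sl}(2,\mathbb R)$, a matrix element between eigenvectors of opposite parabolic generators. Its Plancherel measure is the density of states, and its $3j$-symbols couple those states to boundary operators.

Liouville gravity has the same structure [2], with the Whittaker function [3] of the modular double [4] of $U_q(\mathfrak{sl}(2,\mathbb R))$. Fan and Mertens [1] found the analogue for $U_q(\mathfrak{osp}(1|2,\mathbb R))$, using the self-dual representations of [5]. They computed its orthogonality relation and $3j$-symbols and matched them to $\mathcal N=1$ Liouville supergravity.

The $\mathcal N=2$ case differs in two ways. The odd generators are nilpotent, so there are short representations and BPS states. There is also no symmetry under $b\to1/b$, so the second half of the modular double cannot be a copy of the first.

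Two neighboring regimes are understood. At $q=1$, Lin, Maldacena, Rozenberg and Shan solved the two-sided quantum mechanics [6], and Belaey, Mariani and Mertens derived the wavefunctions from $\mathrm{OSp}(2|2,\mathbb R)$, suggesting quantum deformations as a next step [7]. For real $0<q<1$, chord methods solve $\mathcal N=2$ double-scaled SYK [8–10], and the most recent of these works lists the underlying quantum group as an open question. To our knowledge, the regime $|q|=1$ has not been treated.

We solve it here. Let $S_b$ be the double sine function (Appendix A), and write

$$
[y]=2\sin\pi by,\qquad \varphi_\sigma(z)=S_b(z+\sigma)S_b(z-\sigma).
$$

A charge sector is labeled by $\kappa\in\mathbb R$. We set $\kappa'=b/2-\kappa$ and $\gamma=e^{i\pi\epsilon b(\kappa-b/4)}$, where $\epsilon=\pm1$ is the deformation label of [1]. Integrals over $p$ run over $\mathbb R$, with $z=-ip+0$. The Whittaker functions are

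$$
\boxed{\begin{aligned}
\Psi^A_{\sigma,\kappa}(x)&=\int dp\,e^{2\pi xz+i\pi\epsilon(z^2-\sigma^2)}\begin{pmatrix}[z-\kappa]\,\varphi_\sigma(z)\\ \gamma\,\varphi_\sigma(z+b/2)\end{pmatrix},\\
\Psi^B_{\sigma,\kappa}(x)&=\int dp\,e^{2\pi xz+i\pi\epsilon(z^2-\sigma^2)}\begin{pmatrix}\gamma^{-1}\varphi_\sigma(z+b/2)\\ [z-\kappa']\,\varphi_\sigma(z)\end{pmatrix}.
\end{aligned}}\tag{1.1}
$$

The continuous series has $\sigma=is$ with $s>0$. For $0<\kappa<b/2$ there is also a normalizable BPS state

$$
\Theta_\kappa=\Psi^A_{\kappa,\kappa}=\Psi^B_{\kappa',\kappa}.\tag{1.2}
$$

Define

$$
\rho(s,\kappa)=\frac{\sinh(2\pi bs)\sinh(2\pi s/b)}{|\sinh\pi b(s+i\kappa)|^2},\qquad w(\kappa)=\frac2b\sin\frac{2\pi\kappa}{b}.\tag{1.3}
$$

**Theorem.** *Let $b>0$ and $\kappa\in\mathbb R$. Let $\kappa_n=\kappa+n/b$ run over those $n\in\mathbb Z$ for which $0<\kappa_n<b/2$. Taking overlaps with $\Psi^A_{is,\kappa}$, $\Psi^B_{is,\kappa}$ and $\Theta_{\kappa_n}$ defines a unitary map*

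$$
L^2(\mathbb R,dx)\otimes\mathbb C^2\;\longrightarrow\;L^2\big(\mathbb R_+,\rho(s,\kappa)ds\big)\oplus L^2\big(\mathbb R_+,\rho(s,\kappa')ds\big)\oplus\bigoplus_n\mathbb C,\tag{1.4}
$$

*where the $n$-th copy of $\mathbb C$ has weight $w(\kappa_n)$.*

The $3j$-symbols are given in (2.10), (2.11) and (2.14). The idea of generating supersymmetric wavefunctions from a bosonic one by acting with supercharges is taken from [6]. Our analytic inputs are the $q$-Barnes lemma and Kashaev's bosonic expansion theorem, both stated in Appendix A.

We check the result against the $\mathcal N=2$ vacuum character and against the JT limit. We do not derive the amplitudes from an $\mathcal N=2$ worldsheet theory.

**Section 2** constructs the representations and proves the results. **Section 3** makes the two comparisons, and **Section 4** lists open problems. **Appendix A** collects special-function identities. **Appendix B** counts the zero modes, which completes the proof of the Theorem.

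## 2 $U_q(\mathfrak{sl}(2|1))$ Gravitational Matrix Element

### 2.1 $q$-Deformed Algebra and Its Modular Partner

We take both simple roots to be odd. There are commuting even generators $y_1,y_2$ and odd generators $e_i,f_i$, with

$$
\begin{gathered}
[y_i,e_k]=b(1-\delta_{ik})e_k,\qquad [y_i,f_k]=-b(1-\delta_{ik})f_k,\\
\{e_i,f_k\}=\delta_{ik}[y_i],\qquad e_i^2=f_i^2=0.
\end{gathered}\tag{2.1}
$$

Setting $h_i=y_i/b$ and $K_i=e^{i\pi by_i}$, and dividing $f_i$ by $2\sin\pi b^2$, gives the usual presentation. Its $b\to0$ limit is $\mathfrak{sl}(2|1)$. For integer $b^2$ we take (2.1) as the definition.

The carrier space is $V_0\oplus V_1\oplus V_2$, with degree $N=0,1,2$. The spaces $V_0$ and $V_2$ consist of meromorphic functions of $z$, and $V_1$ consists of two-component columns of such functions. Put

$$
(Tf)(z)=f(z+b/2),\qquad J=\kappa+(N-1)b/2,\qquad y_1=z-J,\qquad y_2=z+J.
$$

The nonzero blocks of the odd generators are

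$$
\begin{array}{c|cc}
&V_0\to V_1&V_1\to V_2\\ \hline
e_1&(1,0)^{\mathsf t}\,T^{-1}&T^{-1}(0,1)\\
f_2&(0,1)^{\mathsf t}\,T&T\,(-1,0)\\[6pt]
&V_1\to V_0&V_2\to V_1\\ \hline
f_1&T\,([z-\kappa],[z+\sigma])&(-[z+\sigma],[z-\kappa])^{\mathsf t}\,T\\
e_2&T^{-1}([z-\sigma],[z+\kappa])&(-[z+\kappa],[z-\sigma])^{\mathsf t}\,T^{-1}
\end{array}\tag{2.2}
$$

We call this representation $\pi_{\sigma,\kappa}$. It is a difference-operator version of a Kac module.

To verify (2.1), first note that the relations with $y_i$ follow from the shifts of $z$ and $N$. Each line of (2.2) contains a vector $a=(a_1,a_2)$ and its rotation $a^\perp=(-a_2,a_1)$, so every generator squares to zero.

For any two vectors, $a^{\mathsf t}r+(r^\perp)^{\mathsf t}a^\perp=(a\cdot r)\mathbf 1$. On $V_1$ this gives $\{e_1,f_1\}=[z-\kappa]$ and $\{e_2,f_2\}=[z+\kappa]$. On $V_0$ and $V_2$ one finds the same functions conjugated by $T^{\pm1}$, and these equal $[y_i]$.

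Finally, $e_1f_2=-f_2e_1=1$ on $V_0$. From $[z+\sigma][z-\sigma]=2\cos2\pi b\sigma-2\cos2\pi bz$ we get, on $V_2$,

$$
f_1e_2=-e_2f_1=E(\sigma,\kappa)\equiv2\cos2\pi b\sigma-2\cos2\pi b\kappa .\tag{2.3}
$$

This constant will be the energy. It equals $4|\sinh\pi b(s+i\kappa)|^2$ at $\sigma=is$. When it vanishes, $V_2$ generates a proper submodule, which is a short representation.

For the modular partner, let $[y]_\sim=2\sin(\pi y/b)$, $(\tilde Tf)(z)=f(z+1/b)$ and $\tilde q=e^{i\pi/b^2}$. Define

$$
\begin{gathered}
\tilde E=\tilde T^{-1}\big[z+\tfrac{(1+N)b}{2}-\sigma\big]_\sim,\qquad
\tilde F=\big[z+\tfrac{(1-N)b}{2}+\sigma\big]_\sim\tilde T,\\
\tilde K=\tilde q^{-1}e^{2\pi iz/b}.
\end{gathered}\tag{2.4}
$$

Then $\tilde F\tilde E=(-1)^N2\cos(2\pi\sigma/b)+2\cos(2\pi z/b)$, and $\tilde E\tilde F$ is the same function at $z-1/b$. Hence

$$
\tilde K\tilde E=\tilde q^2\tilde E\tilde K,\qquad \tilde K\tilde F=\tilde q^{-2}\tilde F\tilde K,\qquad [\tilde E,\tilde F]=-(\tilde q-\tilde q^{-1})(\tilde K-\tilde K^{-1}).
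$$

Up to normalization, these are the relations of $U_{\tilde q}(\mathfrak{sl}_2)$.

For any constant $c$, the shift $\tilde T$ anticommutes with $[z+c]$, and $T^2$ anticommutes with $[z+c]_\sim$. Applying these two facts to (2.2) shows that:

- $\tilde E$ anticommutes with $e_i$ and commutes with $f_i$;
- $\tilde F$ commutes with $e_i$ and anticommutes with $f_i$;
- $\tilde K$ anticommutes with $e_i$ and $f_i$, while $K_i$ anticommutes with $\tilde E$ and $\tilde F$.

*Thus $U_q(\mathfrak{sl}(2|1))$ and $U_{\tilde q}(\mathfrak{sl}_2)$ act on the same space, with generators that commute up to signs.* This pair plays the role of the modular double.

### 2.2 Whittaker Vectors and Whittaker Function

A nilpotent generator has no nonzero eigenvalue. The parabolic constraint is therefore imposed on a pair of vectors, which carries a Clifford module:

$$
\begin{gathered}
K_1^\epsilon e_1w_0=w_1,\qquad K_2^\epsilon e_2w_1=w_0,\qquad e_2w_0=e_1w_1=0,\\
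\tilde K^\epsilon\tilde Ew_0=w_0 .
\end{gathered}\tag{2.5}
$$

At $\epsilon=0$ the even parabolic generator $\{e_1,e_2\}$ acts on the pair as $1$. The Cartan twist is the one used in [1,3]. Covectors carry the transposed action, with $T^{\mathsf t}=T^{-1}$ and $\tilde T^{\mathsf t}=\tilde T^{-1}$. For them we require

$$
v_0f_1=v_1,\qquad v_1f_2=v_0,\qquad v_0f_2=v_1f_1=0,\qquad v_0\tilde F=v_0.\tag{2.6}
$$

Conjugation by $G=e^{i\pi\epsilon y_1y_2}$ sends $e_i$ to $K_i^\epsilon e_i$ and $\tilde E$ to $\tilde K^\epsilon\tilde E$. It is therefore enough to solve (2.5) at $\epsilon=0$ and multiply the result by $G$.

The equations respect the degree, so we treat each component of $w_0$ separately. A component in $V_2$ is killed by $e_1$ and must vanish. For $w_0\in V_0$, put $f=w_0$. For $w_0\in V_1$, put $f=w_1\in V_2$, so that $w_0=e_2f$ and $\tilde Ef=-f$. In both cases (2.5) reduces to

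$$
f(z+b)=[z+b/2-\sigma]f(z),\qquad f(z+1/b)=[z+b/2-\sigma]_\sim f(z).
$$

These equations are solved by $S_b(z+b/2-\sigma)$. The ratio of two solutions has periods $b$ and $1/b$, so it is constant when $b^2$ is irrational. The system (2.6) reduces in the same way, with $\sigma\to-\sigma$. Each system thus has two solutions, which span the solution space for irrational $b^2$:

$$
\begin{aligned}
A:\quad& w_0=S_b(z+\tfrac b2-\sigma), && w_1=S_b(z-\sigma)\,(1,0)^{\mathsf t},\\
& v_0=S_b(z+\tfrac b2+\sigma), && v_1=S_b(z+\sigma)\,([z-\kappa],[z+\sigma]);\\
B:\quad& w_0=S_b(z-\sigma)\,(-[z+\kappa],[z-\sigma])^{\mathsf t}, && w_1=S_b(z+\tfrac b2-\sigma),\\
& v_0=S_b(z+\sigma)\,(-1,0), && v_1=S_b(z+\tfrac b2+\sigma).
\end{aligned}\tag{2.7}
$$

The pairs have degrees $(0,1)$ for type $A$ and $(1,2)$ for type $B$.

The Whittaker function is the $2\times2$ matrix

$$
\Psi_{kl}(x,\theta)=\int dp\;v_k\cdot e^{2\pi xz+i\theta J}\,G\,w_l .
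$$

Mixed pairings of the two types have a single nonzero, off-diagonal entry. The product $v\cdot w$ is then $-\varphi_\sigma$ or $E\varphi_\sigma$, so these entries are bosonic Whittaker functions. The new content lies in the diagonal entries $(\Psi_{11},\Psi_{00})$.

We fix the charges of these two entries to be $(\kappa,-\kappa')$ and drop their $\theta$-dependence. Two representations contribute to this sector:

- Type $A$ in $\pi_{\sigma,\kappa}$ gives the products $\big([z-\kappa]\varphi_\sigma,\;T\varphi_\sigma\big)$.
- Type $B$ in $\pi_{\sigma,-\kappa'}$ gives the products $\big(T\varphi_\sigma,\;[z-\kappa']\varphi_\sigma\big)$.

Now include $G=e^{i\pi\epsilon(z^2-J^2)}$, and multiply by the constant phases $e^{i\pi\epsilon(\kappa^2-\sigma^2)}$ and $e^{i\pi\epsilon(\kappa'^2-\sigma^2)}$, respectively. Since $\gamma=e^{i\pi\epsilon(\kappa^2-\kappa'^2)}$, the result is (1.1).

Exchanging the two components together with $\kappa\leftrightarrow\kappa'$ exchanges $A$ and $B$. Because $\epsilon=\pm1$, both functions merely change sign under the spectral flow $\kappa\to\kappa+1/b$.

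At the short values $\sigma=\kappa$ for type $A$ and $\sigma=\kappa'$ for type $B$, both pairs of products become

$$
u_\kappa=S_b(z+\kappa)S_b(z+b-\kappa),\qquad v_\kappa=S_b(z+\tfrac b2+\kappa)S_b(z+\tfrac b2-\kappa).\tag{2.8}
$$

The phases also agree, which proves the second equality in (1.2). For $0<\kappa<b/2$ these functions have no poles in $\operatorname{Re}z\ge0$.

By (A.2), every component of the integrands in (1.1) has modulus asymptotic to $e^{-\pi|p|/b}$ as $|p|\to\infty$, with coefficient one. This holds for the continuum and the BPS states alike. It fixes their normalization in a uniform way, and it shows that $\Theta_\kappa$ is square integrable.

### 2.3 $3j$-Symbols or Vertex Functions

As in [1], the third matrix element belongs to an extremal weight vector and is a pure exponential, $e^{-2\pi\beta x+i\theta\nu}$. The $\theta$-integral sets $\nu=\kappa_1-\kappa_2$. What remains is

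$$
M_{XY}=\int dx\;\Psi^X_{\sigma_1,\kappa_1}(x)^\dagger\,\Psi^Y_{\sigma_2,\kappa_2}(x)\,e^{-2\pi\beta x},\qquad X,Y\in\{A,B\}.\tag{2.9}
$$

Take $\sigma_i$ imaginary and $0<\beta<1/(2b)$, and write $E_i=E(\sigma_i,\kappa_i)$. A sign $\pm$ inside a function means the product over all choices. We claim that

$$
\boxed{M_{AA}=\Big([\beta-\nu]E_1+[\beta+\nu]E_2+[\beta+\nu][\beta-\nu][\beta-\kappa_1-\kappa_2]\Big)\frac{S_b(\beta\pm\sigma_1\pm\sigma_2)}{S_b(2\beta+b)},}\tag{2.10}
$$

$$
\boxed{M_{AB}=[\beta-\nu]\,\frac{S_b(\beta+\frac b2\pm\sigma_1\pm\sigma_2)}{S_b(2\beta+b)}.}\tag{2.11}
$$

The functions $M_{BB}$ and $M_{BA}$ then follow by $\kappa_i\to\kappa_i'$ and $\nu\to-\nu$.

Move the contours in (1.1) to $\operatorname{Re}z=\beta/2$. The integrands there are $O(e^{-\pi(1/b-2\beta)|p|})$, so Parseval's identity applies. It turns (2.9) into an integral of the form

$$
\langle F\rangle\equiv e^{i\pi\epsilon(\sigma_1^2-\sigma_2^2)}\int dp\,e^{2\pi i\epsilon\beta z}F(z).
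$$

All integrands below are $O(e^{-2\pi(1/b-2\beta)|p|})$, and the contour shifts cross no poles. We abbreviate $\varphi_i=\varphi_{\sigma_i}$, $c_i=2\cos2\pi b\sigma_i$, $t=e^{i\pi\epsilon b\beta}$ and $d=e^{i\pi\epsilon b\nu}$.

*The $AA$ element.* Let $W=\varphi_1(\frac\beta2-z)\varphi_2(\frac\beta2+z)$, and define

$$
m_0=\langle W\rangle,\qquad m_\pm=\langle e^{\pm2\pi i\epsilon bz}W\rangle,\qquad m_*=\big\langle\varphi_1(\tfrac{\beta+b}2-z)\varphi_2(\tfrac{\beta+b}2+z)\big\rangle .
$$

The first components of the two wavefunctions contribute $W$ times

$$
[\tfrac\beta2-z-\kappa_1][\tfrac\beta2+z-\kappa_2]=2\cos\pi b(2z+\nu)-2\cos\pi b(\beta-\kappa_1-\kappa_2).
$$

The second components contribute $d^{-1}m_*$. Therefore

$$
M_{AA}=d\,m_++d^{-1}(m_-+m_*)-2\cos\pi b(\beta-\kappa_1-\kappa_2)\,m_0.\tag{2.12}
$$

Substitute $z\to z\pm b/2$ in $m_*$ and use $\varphi_i(y+b)=(c_i-2\cos2\pi by)\varphi_i(y)$. The two substitutions give

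$$
m_-+m_*=t\,c_2m_0-t^2m_+=t^{-1}c_1m_0-t^{-2}m_+ .
$$

Solving these equations, we find

$$
m_+=\frac{tc_2-t^{-1}c_1}{t^2-t^{-2}}\,m_0,\qquad m_-+m_*=\frac{tc_1-t^{-1}c_2}{t^2-t^{-2}}\,m_0 .
$$

Hence (2.12) becomes

$$
M_{AA}=\Big(c_1[\beta-\nu]+c_2[\beta+\nu]-2\cos\pi b(\beta-\kappa_1-\kappa_2)\,[2\beta]\Big)\frac{m_0}{[2\beta]} .
$$

Insert $c_i=E_i+2\cos2\pi b\kappa_i$. By the product-to-sum formulas, the terms without $E_i$ add up to $[\beta+\nu][\beta-\nu][\beta-\kappa_1-\kappa_2]$. The Barnes lemma (A.3) evaluates $m_0$, and (2.10) follows.

*The $AB$ element.* Substitute $z\to z-b/4$ in the contribution of the first components and $z\to z+b/4$ in that of the second. Both then contain $\varphi_1(\frac\beta2+\frac b4-z)\varphi_2(\frac\beta2+\frac b4+z)$. Its total coefficient is

$$
\gamma_2^{-1}\Big(t^{-1/2}\big[\tfrac\beta2+\tfrac b4-\kappa_1-z\big]+t^{1/2}d^{-1}\big[\tfrac\beta2-\tfrac b4+\kappa_2+z\big]\Big)=[\beta-\nu]\,e^{i\pi\epsilon bz},\tag{2.13}
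$$

because the terms in $e^{-i\pi\epsilon bz}$ cancel. The remaining integral is (A.3) with $\beta$ replaced by $\beta+b/2$. This proves (2.11).

*BPS states.* Take $\beta$ generic and $0<\kappa_i<b/2$. In the $p$-integral, continue $\sigma_i$ from the imaginary axis to its short value, which is $\kappa_i$ for type $A$ and $\kappa_i'$ for type $B$.

Since $\operatorname{Re}\sigma_i<b/2$, the only poles that cross the contour are those of $\varphi_i$ at argument $\sigma_i-n/b$, with $n\geq0$. Their residues carry the factor $[\sigma_i-n/b-\kappa_i]$ for type $A$, or $[\sigma_i-n/b-\kappa_i']$ for type $B$. This factor vanishes at the endpoint.

The formulas above therefore hold for BPS states by direct substitution, and for nongeneric $\beta$ by continuity. In particular, (2.11) at $\sigma_1=\kappa_1$ and $\sigma_2=\kappa_2'$ gives

$$
\boxed{M_{\Theta\Theta}=\frac{S_b(\beta+b\pm\nu)\,S_b(\beta+\kappa_1+\kappa_2)\,S_b(\beta+b-\kappa_1-\kappa_2)}{S_b(2\beta+b)}.}\tag{2.14}
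$$

### 2.4 Plancherel Measure

We now prove the Theorem.

*The discrete part.* Dominated convergence allows $\beta\to0$ in (2.14). At $\nu=0$ the limit is $b\,S_b(2\kappa)S_b(b-2\kappa)$, which equals $1/w(\kappa)$ by (A.1). If $\nu$ is a nonzero multiple of $1/b$, then $S_b(b+|\nu|)=0$ and the other factors are finite. Thus

$$
\langle\Theta_{\kappa_m},\Theta_{\kappa_n}\rangle=\frac{\delta_{mn}}{w(\kappa_n)}.\tag{2.15}
$$

*The continuum.* The Fourier transform, the Gaussian $e^{i\pi\epsilon z^2}$ and the matrix $\operatorname{diag}(1,\gamma)$ are all unitary, so we may strip them off. Up to constant phases, the Whittaker functions become $A\varphi_\sigma$ and $B\varphi_\sigma$, where

$$
Af=\begin{pmatrix}[z-\kappa]f\\ Tf\end{pmatrix},\qquad Bf=\begin{pmatrix}Tf\\ [z-\kappa']f\end{pmatrix}.
$$

Here $T$ is the positive self-adjoint operator on $L^2(dp)$ that multiplies the Fourier transform by $e^{-\pi bx}$.

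For $g\in C_c^\infty(0,\infty)$, let $f_g$ be the bosonic wave packet (A.4). It is holomorphic for $\operatorname{Re}z>0$ and continuous up to the boundary, and it obeys the bound in (A.2). With $L=T^2+2\cos2\pi bz$, it satisfies

$$
Lf_g=f_{2\cosh(2\pi bs)g}.
$$

A contour shift by $b/2$ moves $T$ from one side of an inner product to the other. The integrands are $O(e^{-2\pi|p|/b})$ throughout the shift, for every $b>0$. Using also $\overline{[z-\kappa]}=-[z+\kappa]$ on the imaginary axis, we obtain

$$
\begin{aligned}
\langle Af_g,Af_h\rangle&=\langle f_g,(L-2\cos2\pi b\kappa)f_h\rangle=\int ds\,\rho_0(s)\,E(is,\kappa)\,\bar g\,h,\\
\langle Af_g,Bf_h\rangle&=\int dp\,\overline{f_g}\,\big({-[z+\kappa]}+[z+\tfrac b2-\kappa']\big)Tf_h=0.
\end{aligned}\tag{2.16}
$$

The first line also holds for $B$, with $\kappa'$ in place of $\kappa$. Since $\rho=\rho_0/E$, the map $g\mapsto Af_{g/E}$ and its analogue for $B$ are isometries from the two continuous spaces in (1.4). Their ranges are orthogonal.

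*Completeness.* Let $(u,v)$ be orthogonal to both ranges. Let $\mathcal D$ be the span of the functions $p^ke^{-ap^2+cp}$, with $k\ge0$, $a>0$ and $c\in\mathbb C$. For $h\in\mathcal D$, write $\hat h$ for its preimage under (A.4).

A contour shift gives $\langle f_g,Lh\rangle=\langle Lf_g,h\rangle$. Hence $2\cosh(2\pi bs)\hat h=\widehat{Lh}$ is square integrable. We can therefore choose $g_k\in C_c^\infty(0,\infty)$ converging to $\hat h$ in $L^2((1+E)\rho_0\,ds)$.

Then $f_{g_k}\to h$, and (2.16) shows that $Af_{g_k}$ and $Bf_{g_k}$ are Cauchy sequences. The operator $T$ and the multiplication operators are closed, so the limits are $Ah$ and $Bh$. It follows that, for all $h\in\mathcal D$,

$$
\langle Th,v\rangle=\langle h,[z+\kappa]u\rangle,\qquad \langle Th,u\rangle=\langle h,[z+\kappa']v\rangle.\tag{2.17}
$$

These are the weak form of the zero-mode equations

$$
v(z+b/2)=[z+\kappa]\,u(z),\qquad u(z+b/2)=[z+\kappa']\,v(z).\tag{2.18}
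$$

The state $\Theta_{\kappa_n}$ corresponds to $(u_{\kappa_n},(-1)^nv_{\kappa_n})$, which solves (2.18) by (A.1). The same contour shift as in (2.16) shows that it is orthogonal to both ranges.

Appendix B proves that the dimension of the space of $L^2$ solutions of (2.17) is at most the number of allowed $\kappa_n$. By (2.15), the BPS states span that space. This proves the Theorem. $\square$

Take $A$ and $B$ to be the closures of their restrictions to wave packets. They are the supercharges connecting the diagonal entries to the off-diagonal ones. The Theorem diagonalizes their Hamiltonian, whose difference-operator form is

$$
H=AA^\dagger+BB^\dagger=\begin{pmatrix}L-2\cos2\pi b\kappa&-2[\tfrac b2]\cos\pi b(z+\kappa')\,T\\[2pt] -2[\tfrac b2]\cos\pi b(z+\kappa)\,T&L-2\cos2\pi b\kappa'\end{pmatrix}.\tag{2.19}
$$

Its spectrum consists of the continua $E(is,\kappa)$ and $E(is,\kappa')$, together with the BPS states at zero energy. For $b^2\le2$ each sector has at most one BPS state. For larger $b$ a sector can have several, related by spectral flow.

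## 3 Relation to $\mathcal N=2$ Supergravity

### 3.1 The Vacuum Character

In bosonic Liouville gravity, the density of states is the modular kernel of the Virasoro vacuum character. The $\mathcal N=2$ kernel was computed by Eguchi and Sugawara [11, eq. (2.35)]. At $c=3(1+\mathcal Q^2)$, the modular transform of the NS vacuum contains long characters, labeled by $P>0$ and $\omega\in\mathbb R$, with measure

$$
\frac{dP\,d\omega}{\mathcal Q}\,\frac{\sinh(\pi\mathcal QP)\sinh(2\pi P/\mathcal Q)}{|\cosh\pi(P/\mathcal Q+i\omega/\mathcal Q^2)|^2}.\tag{3.1}
$$

It also contains short characters, labeled by a charge $\lambda$ and a spectral flow number $m\in\mathbb Z$, with measure

$$
2\sin\pi(\lambda-\mathcal Q^2/2)\,d\lambda,\qquad 0<\lambda-\mathcal Q^2/2<1.\tag{3.2}
$$

Set $\mathcal Q=\sqrt2/b$ and $P=\sqrt2s$. Half a unit of spectral flow, which takes us to the Ramond sector, shifts these charge labels by $-\mathcal Q^2/2$. We accordingly identify

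$$
\frac{2\kappa}{b}=\omega-\frac{\mathcal Q^2}{2}\quad\text{(long)},\qquad \frac{2\kappa}{b}=\lambda+m\mathcal Q^2-\frac{\mathcal Q^2}{2}\quad\text{(short)}.
$$

Then (3.1) becomes $2\,d\kappa\,\rho(s,\kappa)\,ds$. The measure (3.2) becomes $2\,d\kappa\,w(\kappa_{-m})$, supported on $0<\kappa_{-m}<b/2$.

*Up to the common factor $2\,d\kappa$, the Plancherel measure equals the $\mathcal N=2$ vacuum kernel at $c=3+6/b^2$.* The agreement covers the BPS window, its spectral flow images and the weight of the BPS states relative to the continuum. No conformal field theory entered Section 2, so this is an independent check.

### 3.2 The JT Limit

Let $s=bk$, $\kappa=bj$, $\beta=b\Delta$ and $e^{-\pi bx}=2\pi b^2e^{-\ell/2}$, and send $b\to0$. With $j'=\frac12-j$, expanding the coefficients of (2.19) gives

$$
\frac{H}{4\pi^2b^4}\to\begin{pmatrix}-\partial_\ell^2+j^2+e^{-\ell}&-e^{-\ell/2}\\ -e^{-\ell/2}&-\partial_\ell^2+j'^2+e^{-\ell}\end{pmatrix}.
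$$

This is the super-Liouville Hamiltonian of [6] at fixed charge. By (A.5), the integrands of (1.1) tend, after rescaling, to the Mellin-Barnes integrands of its Bessel eigenfunctions. For type $A$ these are $(\partial_\ell-j,\;e^{-\ell/2})^{\mathsf t}K_{2ik}(2e^{-\ell/2})$.

The measure becomes

$$
\frac b2\,\rho\,ds\to\frac{k\sinh2\pi k}{\pi(k^2+j^2)}\,dk,\qquad \frac b2\,w=\sin2\pi j\quad(0<j<\tfrac12).
$$

This is the known $\mathcal N=2$ JT spectrum, which was obtained as a limit of the vacuum character in [12].

Finally, consider a neutral operator in the normalized BPS state of R-charge $r=2j-\frac12$. Equations (2.14) and (A.5) give

$$
\frac{w(\kappa)\,M_{\Theta\Theta}}{(2\pi b^2)^{2\Delta}}\to\frac{\cos\pi r}{2\pi}\,\frac{\Delta\,\Gamma(\Delta)^2\,\Gamma(\Delta+\frac12\pm r)}{\Gamma(2\Delta)}.
$$

This is the long-time two-point function of [6].

## 4 Discussion and Open Problems

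We have obtained the $\mathcal N=2$ versions of the three ingredients of a disk amplitude: the energies (2.3), the measure (1.3) and the vertex functions of Section 2.3. Completeness shows that no other states occur in these charge sectors.

**The worldsheet theory.** For $\mathcal N=0$ and $\mathcal N=1$, the vertex functions were matched to fixed-length string amplitudes [1,2]. The corresponding $\mathcal N=2$ computation would start from the boundary Liouville data of [13]. We have not carried it out, so at finite $b$ our vertex functions are predictions for that calculation.

**The modular partner.** A similar pairing of $\mathfrak{gl}(2|1)$ with $\mathfrak{gl}(2)$ occurs for the corner vertex algebras of [14]. We have constructed the joint action and its Whittaker vectors, but not an $R$-matrix or a tensor product decomposition. We also do not claim that (2.2) is unitary. The positive inner product used here is the one on wavefunctions.

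**More supersymmetry.** It is natural to expect that $U_q(\mathfrak{psu}(1,1|2))$ reproduces the small $\mathcal N=4$ vacuum kernel in the same way. The new difficulty is that the R-symmetry is then itself a nonabelian quantum group.

## A Special Functions and Identities

Let $Q=b+1/b$. The double sine function has poles at $-mb-n/b$ and zeros at $Q+mb+n/b$, for integers $m,n\ge0$. It is real on the real axis and satisfies

$$
\begin{gathered}
S_b(z+b)=[z]\,S_b(z),\qquad S_b(z+1/b)=[z]_\sim S_b(z),\\
S_b(z)S_b(Q-z)=1,\qquad S_b(b)=b.
\end{gathered}\tag{A.1}
$$

As $\operatorname{Im}z\to\pm\infty$ in a vertical strip, $S_b(z)\sim\exp\big(\mp\frac{i\pi}2(z^2-Qz+\frac{Q^2+1}6)\big)$. For real $\sigma^2$ this gives

$$
|\varphi_\sigma(z)|\sim e^{-\pi(Q-2\operatorname{Re}z)|\operatorname{Im}z|}.\tag{A.2}
$$

For complex $\sigma$ the same estimate holds up to a locally bounded factor.

The $q$-Barnes lemma [1, Appendix B] has the following special case. For imaginary $\sigma_i$, $\epsilon=\pm1$ and $0<\beta<Q/2$,

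$$
e^{i\pi\epsilon(\sigma_1^2-\sigma_2^2)}\int dp\,e^{2\pi i\epsilon\beta z}\,\varphi_{\sigma_1}(\tfrac\beta2-z)\,\varphi_{\sigma_2}(\tfrac\beta2+z)=\frac{S_b(\beta\pm\sigma_1\pm\sigma_2)}{S_b(2\beta)}.\tag{A.3}
$$

Kashaev's expansion theorem [15], proved in Hilbert space form in [16], states that the map

$$
g\mapsto f_g(z)=\int_0^\infty ds\,\rho_0(s)\,g(s)\,\varphi_{is}(z),\qquad\rho_0(s)=4\sinh(2\pi bs)\sinh(2\pi s/b),\tag{A.4}
$$

with $z=-ip+0$, extends to a unitary map from $L^2(\mathbb R_+,\rho_0\,ds)$ onto $L^2(\mathbb R,dp)$.

The classical limit of the double sine function is

$$
S_b(by)\sim(2\pi)^{-1/2}(2\pi b^2)^{y-1/2}\,\Gamma(y),\qquad b\to0.\tag{A.5}
$$

## B Counting the Zero Modes

Let $u,v\in L^2(dp)$ satisfy (2.17). The shift $\kappa\to\kappa+1/b$ is undone by $v\to-v$, so we may assume $0<\kappa\le1/b$.

**Analyticity.** For real $a$, replace $h$ in (2.17) by $e^{(z-ia)^2}h$. The space $\mathcal D$ is a core for $T$. It follows that $v_a=e^{(z-b/2-ia)^2}v$ lies in the domain of $T$, with

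$$
Tv_a=e^{(z-ia)^2}[z+\kappa]u.
$$

By the Paley-Wiener theorem, $v_a$ is holomorphic in $0<\operatorname{Re}z<b/2$. Its $L^2$ norm on each vertical line is at most the larger of its two boundary norms, and is therefore $O(e^{\pi b|a|})$. The same argument applies to $u$.

The boundary values of $u$ and $v$ thus obey (2.18). These equations and Morera's theorem extend both functions holomorphically to $\operatorname{Re}z>0$. By the local bounds and the mean value property, they grow at most exponentially in closed vertical strips of that half-plane.

**Reduction to a rational function.** The pair (2.8) solves (2.18) for any $\kappa$. Hence

$$
u=R(z)\,u_\kappa,\qquad v=R(z+b/2)\,v_\kappa,
$$

where $R$ is meromorphic with period $b$.

The poles of $R$ are real, since the zeros of $u_\kappa$ are real, and $R$ grows at most exponentially. So $R$ is a rational function of $\xi=e^{2\pi iz/b}$.

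On the imaginary axis $|\xi|=e^{2\pi p/b}$, while $|u_\kappa|\sim e^{-\pi|p|/b}$. Square integrability of $u$ therefore excludes poles of $R$ at $\xi=0$ and $\xi=\infty$.

**Zeros and poles.** Both $u(z)$ for $0\le z<b/2$ and $v(z-b/2)$ for $b/2\le z<b$ are regular. At the left endpoints this follows from square integrability. The factor $S_b(z+\kappa)$ has no zeros or poles in $[0,b)$. Consequently $RD$ is regular on $[0,b)$, where

$$
D(z)=\begin{cases}S_b(z+b-\kappa),&0\le z<b/2,\\ S_b(z-\kappa),&b/2\le z<b.\end{cases}
$$

There are two cases.

- If $\kappa\ge b/2$, then $D$ has no zeros, and it has a pole at the point congruent to $\kappa$ modulo $b$. So $R$ has no poles on the Riemann sphere and has a zero, which forces $R=0$. There is also no allowed $\kappa_n$.
- If $\kappa<b/2$, let $n_0\ge1$ be the number of allowed $\kappa_n$. Then $D$ has no poles, and it has exactly $n_0-1$ zeros. They are simple and lie at $z=\kappa+n/b$ for $1\le n<n_0$. Rational functions of $\xi$ with at most simple poles at these points form a space of dimension $n_0$.

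In both cases the dimension of the solution space is at most the number of allowed $\kappa_n$. $\square$
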